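\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sG}{\mathcal G}
\newcommand{\sU}{\mathcal U}
\newcommand{\sX}{\mathcal X}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Chow}{Chow}

\title{Mori fibre spaces for pluriclosed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32J18, 32J17, 14E30, 14M22, 53C55}
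\keywords{MMP, rational curves, pluriclosed metrics, Aeppli cohomology}

\begin{document}

\begin{abstract}
Let $X$ be a uniruled compact complex manifold, of any dimension, that carries a pluriclosed metric. We construct a Mori fibre space bimeromorphic to $X$ whose total space and base are again pluriclosed. The main point is that, up to modification, pluriclosed metrics descend along fibrations with rationally connected fibres. In dimension three the hypothesis is optimal: a uniruled compact complex threefold is bimeromorphic to a Mori fibre space if and only if it is bimeromorphic to a pluriclosed manifold.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the minimal model program (MMP) outside the K\"ahler category. H\"oring and Peternell constructed minimal models \cite{HP16} and Mori fibre spaces \cite{HP15} for compact K\"ahler threefolds. After the work of Ou \cite{Ou25}, Hacon--Xie \cite{HX26} and Hacon--Wang \cite{HW26}, both are available for compact K\"ahler manifolds of any dimension. On an arbitrary compact complex manifold, rational curves do not lead to a Mori fibre space (Example \ref{extwistor}). We show that they do on \emph{pluriclosed} manifolds, i.e.\ those with a Hermitian metric $\omega$ such that $\partial\bar\partial\omega=0$. This class contains all K\"ahler manifolds and all compact complex surfaces \cite{Gau77}, and every even-dimensional compact Lie group has such a structure.

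\begin{theorem}\label{thmMFS}
Let $X$ be a uniruled compact pluriclosed manifold. Then there are a projective modification $\tilde X\to X$, with $\tilde X$ smooth, and a finite sequence of divisorial contractions and flips
$$\tilde X\dashrightarrow X'$$
that ends with a Mori fibre space $\varphi:X'\to S$. Both $X'$ and $S$ are normal compact pluriclosed spaces.
\end{theorem}

Uniruledness is meant in a weak sense, which does not presuppose a compact family of curves:

\begin{definition}
A non-constant map $\nu:\PP^1\to X$ to a compact complex manifold is free if $\nu^*T_X$ is globally generated. We say that $X$ is uniruled if such a map exists.
\end{definition}

The proof has two parts. The first is the construction of the rational quotient, or MRC-fibration.

\begin{theorem}\label{thmquotient}
Let $X$ be a compact pluriclosed manifold. Then there is an almost holomorphic fibration $q:X\dashrightarrow Z$ onto a compact manifold that is not uniruled, such that the general fibre is projective and rationally connected. After a projective modification of $X$, the map $q$ becomes a projective morphism.
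\end{theorem}

Here we rely on the compactness of the spaces of curves on $X$. This was observed by Verbitsky \cite{Ver14} (see also \cite{Iva04}), who deduced that a pluriclosed manifold containing a rational curve with ample normal bundle is Moishezon. That is the case where $Z$ is a point. The construction of the quotient follows \cite{Cam81,KMM92}.

The second and principal part is to put a metric on the base.

\begin{theorem}\label{thmdescent}
Let $f:X\to Z$ be a fibration between compact complex manifolds whose general fibre is a rationally connected projective manifold of positive dimension. Suppose that $X$ is pluriclosed. Then:
\begin{enumerate}
\item The morphism $f$ is projective.
\item There is a projective modification $B\to Z$ such that $B$ is a pluriclosed manifold. If $f$ is equidimensional, then $Z$ itself is pluriclosed.
\end{enumerate}
\end{theorem}

For K\"ahler manifolds, projectivity criteria of this kind are proved in \cite{CH24}, and the analogue of (2) is due to Varouchas \cite{Var89}. He integrates $\omega^{d+1}$ over the $d$-dimensional fibres and needs no hypothesis on them. The powers of a pluriclosed form need not be $\partial\bar\partial$-closed, and (2) is already false for elliptic bundles (Example \ref{exiwasawa}). We use the Bloch--Srinivas decomposition of the diagonal \cite{BS83} to complete $\omega$ to a two-form that is closed up to a form coming from the base. The fibre integral of its $(d+1)$-st power is positive, but singular along the discriminant. We do not regularise it. Instead we show that it computes intersection numbers with closed positive currents, and conclude by duality.

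Theorem \ref{thmMFS} then follows from the MMP for projective morphisms \cite{DHP24,Fuj22}. In dimension three it has a converse.

\begin{corollary}\label{corthree}
A uniruled compact complex threefold is bimeromorphic to a Mori fibre space if and only if it is bimeromorphic to a pluriclosed manifold.
\end{corollary}

These results fall short of the K\"ahler theory in two respects. Unless the rational quotient is a morphism onto a manifold, our MMP starts on a modification of $X$, whereas those of \cite{HP15,HX26} start on $X$. Also, uniruledness is a hypothesis here: we do not derive it from a numerical condition on $K_X$, as \cite{Ou25} does for K\"ahler manifolds.

\section{Notation}

A fibration is a proper surjective morphism with connected fibres. A meromorphic fibration is a map that becomes a fibration after a modification of its source. A Mori fibre space is a fibration $\varphi:X'\to S$ of normal compact spaces such that $X'$ is terminal and $\Q$-factorial, $\dim S<\dim X'$, the class $-K_{X'}$ is $\varphi$-ample and $\rho(X'/S)=1$. We normalise $d^c$ by $dd^c=\frac i\pi\partial\bar\partial$.

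\begin{definition}
A reduced complex space is pluriclosed if it carries a $\partial\bar\partial$-closed $(1,1)$-form that is locally the restriction of a Hermitian metric under an embedding into $\mathbb C^N$.
\end{definition}

\begin{remark}\label{remup}
Let $g:Y\to X$ be a projective morphism of reduced compact spaces. If $X$ is pluriclosed, then so is $Y$: take $g^*\omega+\varepsilon\theta$, where $\theta$ is a suitable Chern form of a $g$-ample line bundle. For blow-ups see \cite{FT09}.
\end{remark}

\begin{definition}
Let $X$ be a compact complex manifold. The Aeppli group $H_A(X)$ is the space of real $\partial\bar\partial$-closed $(1,1)$-forms modulo the forms $(d\lambda)^{1,1}$, where $\lambda$ is a real one-form. We denote by $\NS(X)\subset H_A(X)$ the real span of the Chern classes of line bundles.
\end{definition}

The Aeppli group can also be computed with currents, so classes can be pushed forward by modifications. For a modification $\tau:\hat Z\to Z$ of compact manifolds we have
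\begin{equation}\label{eqblowup}
H_A(\hat Z)=\tau^*H_A(Z)+\NS(\hat Z).
\end{equation}
For blow-ups with smooth centre this is part of the blow-up formula \cite{Ste21}. In general, dominate $\tau$ by a sequence of such blow-ups and push forward.

We use the following two results.

\begin{proposition}[{\cite[Sect.~3]{Ver14}}]\label{propdual}
A compact complex manifold is pluriclosed if and only if every $dd^c$-exact positive current of bidimension $(1,1)$ on it is zero.
\end{proposition}

\begin{theorem}[\cite{Chi14}]\label{thmchiose}
A compact pluriclosed manifold in Fujiki's class $\sC$ is K\"ahler. In particular a pluriclosed Moishezon manifold is projective.
\end{theorem}

Finally, a surjective morphism $Y\to X$ of irreducible compact spaces is Moishezon if it is bimeromorphic over $X$ to a projective morphism. Generically finite morphisms are Moishezon, and so are compositions of Moishezon morphisms. A fibration of manifolds is Moishezon if some line bundle is big on its very general fibre. By Hironaka's Chow lemma \cite{Hir75}, every model of a Moishezon morphism is dominated by a smooth model that is projective over $X$.

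\section{The rational quotient}

Throughout this section we make the following

\begin{assumption}\label{assX}
$X$ is a compact complex manifold of dimension $n$ with a pluriclosed metric $\omega$.
\end{assumption}

\subsection{Covering families}
Let $\Chow_1(X)$ be the Barlet space of one-cycles on $X$ \cite{Bar75}.

\begin{lemma}[{\cite[Sect.~2.3]{Ver14}}]\label{lemvolume}
The function $C\mapsto\int_C\omega$ is constant on the connected components of $\Chow_1(X)$, and these components are compact.
\end{lemma}

\begin{proof}
The function is continuous, and it is proper by Bishop's theorem. On a resolution of an irreducible component it is pluriharmonic, because fibre integration commutes with $\partial\bar\partial$. It attains its minimum there, so it is constant.
\end{proof}

We need three standard facts on free curves \cite[II.3, II.7]{Kol96}. Their proofs use only deformation theory and Sard's theorem, so they hold on any compact complex manifold.
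\begin{itemize}
\item The deformations of a free curve are unobstructed and pass through all nearby points.
\item Outside a subset of measure zero, every rational curve through a point of $X$ is free.
\item A map from two copies of $\PP^1$ glued at a point, which is free on both copies, has a smooth deformation space. Its general deformation is a free map from $\PP^1$.
\end{itemize}

\begin{definition}
A covering family is an irreducible compact analytic subset $H\subset\Chow_1(X)$ whose members cover $X$ and whose general member is supported on an irreducible rational curve. We denote by $\sU_H\subset H\times X$ the incidence space and by $\sU_H^{(2)}$ the component of $\sU_H\times_H\sU_H$ that dominates $H$. Let $R_H\subset X\times X$ be the image of $\sU_H^{(2)}$.
\end{definition}

The set $R_H$ is irreducible and symmetric. By continuity it contains every pair of points that lie on a member of $H$; in particular it contains the diagonal. The general member of a covering family is free. Conversely, take a free curve, or two free curves glued at a point. By Lemma \ref{lemvolume} the Zariski closure of the cycles of its small deformations is a covering family.

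\begin{lemma}\label{lemmax}
Suppose that $X$ is uniruled. Choose a covering family $H$ such that $R:=R_H$ has maximal dimension. Then $R$ contains every pair of points that lie on a free curve, or on the union of two intersecting free curves.
\end{lemma}

\begin{proof}
It suffices to show that $R_{H'}\subset R$ for every covering family $H'$. Choose general members $C$ of $H$ and $C'$ of $H'$ through a general point, and glue them there. Let $H''$ be the covering family obtained by deforming the glued map. Since $C'$ is free, every member of $H$ close to $C$ is a component of a small deformation of the glued map. Hence $R_H\subset R_{H''}$, and likewise $R_{H'}\subset R_{H''}$. By maximality $R_{H''}=R$.
\end{proof}

\subsection{A relatively big line bundle}
Let $q:X\dashrightarrow Z$ be a meromorphic fibration onto a compact manifold, of relative dimension $d$. We denote by $R_q\subset X\times X$ the closure of the set of pairs of points lying on the same general fibre. It is irreducible of dimension $n+d$.

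\begin{proposition}\label{propmoishezon}
Suppose that $R_q=R_H$ for some covering family $H$. Then there is a projective modification $\mu:\tilde X\to X$, with $\tilde X$ smooth, such that $q\circ\mu$ is a projective morphism with rationally connected general fibre.
\end{proposition}

\begin{proof}
\emph{Step 1. The first projection $\sU_H^{(2)}\to X$ is Moishezon.}
We use jets, an idea that goes back to Campana. Let $G_k\to X$ be the Grassmann bundle of $(k+1)$-dimensional quotients of the bundle of $k$-jets of functions. If $C$ is a reduced curve that is smooth at $x$, then $\sO_{C,x}/\mathfrak m_x^{k+1}$ is such a quotient. This defines meromorphic maps $\sU_H\dashrightarrow G_k$ over $X$, all holomorphic on one Zariski open set. Their fibres through a general point decrease with $k$, and an irreducible curve is determined by its infinite jet at a smooth point. So for $k\gg0$ the map is generically finite onto its image, and $\sU_H\to X$ is Moishezon.

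The morphism $\sU_H^{(2)}\to\sU_H$ is also Moishezon, because its general fibre is an irreducible curve and the diagonal is a section.

\emph{Step 2. The general fibre.}
Choose a projective modification $W\to X$, with $W$ smooth, such that $f:W\to Z$ is holomorphic. Let $Z^0\subset Z$ be the set of regular values. Let $Y$ be a resolution of the main component of $W\times_ZW$ that is an isomorphism over $Z^0$, and let $p_1,p_2:Y\to W$ be the projections. Then $Y$ is bimeromorphic to $R_q$. By Step 1 there are a smooth model $Y'$ of $\sU_H^{(2)}$ and a surjective morphism $g:Y'\to Y$ such that $p_1\circ g$ is projective.

For general $x\in W$, the projective manifold $Y'_x$ maps onto the fibre $F$ of $f$ through $x$. Thus $F$ is Moishezon. It is pluriclosed by Remark \ref{remup}, hence projective by Theorem \ref{thmchiose}. Since $R_q=R_H$, it is rationally connected. In particular $H^i(F,\sO_F)=0$ for $i>0$.

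\emph{Step 3. The line bundle.}
Let $L$ be a $(p_1\circ g)$-ample line bundle. For $j,k>0$ set
$$M_k:=\det Rg_*(L^{k}),\qquad A_{j,k}:=\det Rp_{2*}(M_k^{j}).$$
These are line bundles on $Y$ and $W$. Choose $x$ very general, so that on $F$ all positive and negative powers of all $A_{j,k}$ have the generic number of sections.

Let $g_x:Y'_x\to F$ be the induced map and let $\sO_F(1)$ be very ample. For $k\gg0$ the higher direct images of $L^k|_{Y'_x}$ vanish. By Serre vanishing the sheaf $(g_x)_*(L^k)\otimes\sO_F(-1)$ is then $0$-regular, hence globally generated, and it has positive rank. By base change $M_k$ is therefore big on $\{x\}\times F$.

Since $H^1(F,\sO_F)=0$ we can write
$$M_k|_{F\times F}=L_1\boxtimes L_2,$$
and $L_2$ is big. Consequently
$$A_{j,k}|_F\simeq L_2^{\,j\chi(F,L_1^{j})}.$$
The polynomial $j\mapsto\chi(F,L_1^j)$ has value $1$ at $0$, so it is non-zero at some $j>0$. Thus $A_{j,k}$ or its dual is big on the very general fibre, and $f$ is Moishezon.

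Take a smooth model $\tilde X$ that dominates $W$ and is projective over $Z$. It is then projective over $W$, hence over $X$.
\end{proof}

\begin{remark}\label{remrc}
The proposition applies to every fibration $f:X\to Z$ onto a manifold whose general fibre is projective, rationally connected and of positive dimension. Indeed, a very free curve in a smooth fibre is free in $X$. Its small deformations are contracted by $f$, and pairs of points on them fill an open subset of $R_f$.
\end{remark}

\subsection{Proof of Theorem \ref{thmquotient}}

\begin{proof}
We may assume that $X$ is uniruled. Let $R=R_H$ be as in Lemma \ref{lemmax}, and write $\dim R=n+r$.

\emph{Step 1. Construction of $q$.}
Let $R_x\subset X$ be the fibre of $R$ over $x$. For general $x$ it is a reduced $r$-cycle. By flattening $R\to X$ we see that $x\mapsto R_x$ is a meromorphic map onto a compact subvariety of the cycle space. Let $q:X\dashrightarrow Z$ be a model of its Stein factorisation with $Z$ smooth.

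Let $(x,y)\in R$ be general. Then $x$ and $y$ lie on a free curve, and so do $y$ and a general point of any component of $R_y$. Lemma \ref{lemmax} gives $R_y\subset R_x$, so $R_x=R_y$ by symmetry. Therefore the general member of $H$ is contracted by $q$, and $R\subset R_q$. On the other hand $x\in R_x$ for all $x$, so the general fibre of $q$ has dimension at most $r$. Hence $R=R_q$.

Proposition \ref{propmoishezon} now yields $\mu:\tilde X\to X$ such that $f:=q\circ\mu$ is projective with rationally connected general fibre.

\emph{Step 2. The base is not uniruled.}
Suppose otherwise. Then free curves cover an open subset of $Z$. So we can choose a point $v$ on a smooth fibre $F$ of $f$ with the following properties:
\begin{itemize}
\item $f(v)$ lies on a rational curve $\PP^1\to Z$;
\item $\mu$ is an isomorphism over a neighbourhood of $x:=\mu(v)$, and $R_x=\mu(F)$;
\item all rational curves through $x$ are free.
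\end{itemize}
A resolution of the main component of $\tilde X\times_Z\PP^1$ is projective, and it is rationally connected by \cite{GHS03}. Any two of its points lie on a rational curve \cite[IV.3.9]{Kol96}. So there is a rational curve $C\not\subset F$ through $v$. Its image $\mu(C)$ is free, hence contained in $R_x=\mu(F)$. This is a contradiction.

\emph{Step 3. The map $q$ is almost holomorphic.}
Let $I\subset X$ be its indeterminacy locus. Since $X$ is smooth, the fibres of $\mu$ are rationally chain connected. Hence the analytic set $f(\mu^{-1}(I))$ is covered by rational curves. By Step 2 it is a proper subset of $Z$.

The general fibre of $q$ is thus a compact submanifold of $X$ bimeromorphic to $F$. It is projective by Theorem \ref{thmchiose}.
\end{proof}

\section{The descent theorem}

Until Subsection \ref{subsecproof} we work under the following

\begin{assumption}\label{assf}
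$f:X\to Z$ is a projective fibration of compact manifolds whose general fibre $F$ is rationally connected of dimension $d>0$. We set $n=\dim X$, and $\omega$ is a pluriclosed metric on $X$.
\end{assumption}

\begin{remark}\label{remdirect}
We have $R^if_*\sO_X=0$ for $i>0$ \cite[Thm.~7.1]{Kol86}. In the analytic setting this follows by duality from the torsion-freeness of the sheaves $R^if_*K_X$ \cite{Tak95}. The exponential sequence then gives
$$R^1f_*\R=0,\qquad R^1f_*\sO_X^*\simeq R^2f_*\Z.$$
Moreover $f_*\Omega^p_X=\Omega^p_Z$. Indeed, $F$ has no holomorphic forms of positive degree, so a local section $\sigma$ of $f_*\Omega^p_X$ descends over the regular values of $f$. If $\theta$ is a Chern form of an $f$-ample line bundle, then the $\bar\partial$-closed $(p,0)$-current $f_*(\sigma\wedge\theta^d)/\int_F\theta^d$ extends the descended form holomorphically.
\end{remark}

\subsection{Decomposition of the Aeppli class}
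By \cite{Hir75} there is a projective modification $\tau:\hat Z\to Z$, with $\hat Z$ smooth, such that the main component $X^\flat$ of $X\times_Z\hat Z$ is flat over $\hat Z$. Let $\hat X\to X^\flat$ be a projective resolution that is an isomorphism over the smooth locus. Let
$$\pi:\hat X\to X,\qquad \hat f:\hat X\to\hat Z$$
be the induced maps, and set $\hat\omega:=\pi^*\omega$. Remark \ref{remdirect} applies to $\hat f$ as well. For an open set $U\subset\hat Z$ we write $\hat X_U:=\hat f^{-1}(U)$.

\begin{lemma}\label{lemlocal}
Every point $z\in\hat Z$ has a neighbourhood $U$ such that $\hat\omega|_{\hat X_U}$ is the $(1,1)$-part of a closed real two-form $\Omega_U$.
\end{lemma}

\begin{proof}
We take for $U$ a ball, which we shrink without further mention.

\emph{Step 1. A multisection.}
Embed $X^\flat_U$ into $\PP^N\times U$ and cut it by a general linear subspace of codimension $d$. Since $\dim X^\flat_z=d$, the result is finite over $U$. Let $M\subset\hat X_U$ be its strict transform and $m>0$ its degree over $U$. The set $\pi(M)$ lies in an arbitrarily small neighbourhood of a finite subset of $X$. The form $\partial\omega$ is $\bar\partial$-closed, so $\partial\hat\omega$ is $\bar\partial$-exact near $M$.

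\emph{Step 2. Decomposition of the diagonal.}
The germ of $\hat f$ over $z$ is the analytification of a projective scheme over the local ring $\sO_{\hat Z,z}$. Its generic fibre is geometrically rationally connected. Indeed, the general nearby fibres contain very free curves, so one of the countably many components of the relative scheme of very free curves dominates the base.

Thus zero-cycles of degree zero on the generic fibre are torsion over every field extension. As in \cite{BS83}, we apply this over the function field of the generic fibre, to $m$ times the diagonal point minus the cycle defined by $M$. Taking closures and analytifying, we obtain an integer $e>0$ and an equality of $n$-dimensional cycles on $\hat X_U\times_U\hat X_U$:
\begin{equation}\label{eqBS}
em\,\Delta=\Gamma_0+\sum_{i\geq1}m_i\Gamma_i+\sum_j\operatorname{div}(h_j).
\end{equation}
Here the sums are finite, and:
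\begin{itemize}
\item $\Gamma_0$ is supported on $M\times_U\hat X_U$;
\item for $i\ge1$, the $\Gamma_i$ are irreducible and do not dominate the second factor;
\item the $h_j$ are meromorphic functions on subvarieties of dimension $n+1$.
\end{itemize}

\emph{Step 3. The action on $\partial\hat\omega$.}
For such a cycle $\Gamma$ and a smooth form $\eta$ on $\hat X_U$, set
$$\Gamma_*\eta:=p_{2*}\bigl(p_1^*\eta\wedge[\Gamma]\bigr).$$
This current is defined because $p_2$ is proper on the fibre product. The operation preserves bidegrees and commutes with $\partial$ and $\bar\partial$. We apply the terms of \eqref{eqBS} to $\partial\hat\omega$.

By Step 1 the current $(\Gamma_0)_*\partial\hat\omega$ is $\bar\partial$-exact. By the Poincar\'e--Lelong formula, so are the currents $\operatorname{div}(h_j)_*\partial\hat\omega$.

For $i\geq1$ let $D_i:=p_2(\Gamma_i)$. If $\dim D_i<n-1$, then $(\Gamma_i)_*\hat\omega=0$. Otherwise $(\Gamma_i)_*\hat\omega=a_i[D_i]$, where $a_i(y)$ is the $\hat\omega$-volume of the compact one-cycle $(\Gamma_i)_y$ for general $y\in D_i$. The images of these cycles in $X$ form a connected family, so $a_i$ is constant by Lemma \ref{lemvolume}. In both cases $(\Gamma_i)_*\partial\hat\omega=0$.

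Hence $\partial\hat\omega$ is $\bar\partial$-exact as a current. Therefore $\partial\hat\omega=-\bar\partial\sigma$ for a smooth $(2,0)$-form $\sigma$.

\emph{Step 4. Conclusion.}
The form $\partial\sigma$ is a closed holomorphic three-form. By Remark \ref{remdirect} it comes from $U$, where it has a holomorphic primitive. After subtracting this primitive from $\sigma$ we have $\partial\sigma=0$. Then $\Omega_U:=\hat\omega+\sigma+\bar\sigma$ is closed.
\end{proof}

\begin{proposition}\label{propaeppli}
We have $\pi^*H_A(X)\subset\NS(\hat X)+\hat f^*H_A(\hat Z)$.
\end{proposition}

\begin{proof}
Every class is a difference of classes of pluriclosed metrics, so it suffices to treat $\hat\omega$. Two of the forms $\Omega_U$ differ by the real part of a closed holomorphic two-form, and such a form comes from the base. So the $\Omega_U$ define a section $s\in H^0(\hat Z,R^2\hat f_*\R)$.

\emph{Step 1. The section $s$ comes from line bundles.}
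Since $\hat Z$ is compact, $s$ is a real linear combination of sections of $R^2\hat f_*\Z\simeq R^1\hat f_*\sO^*_{\hat X}$. Such a section is given by line bundles $L_U$ on the sets $\hat X_U$ that are isomorphic locally over the overlaps. After twisting by a power of an $\hat f$-ample line bundle we may assume that $\chi:=\chi(F,L_U)\neq0$.

An automorphism of $L_U$ is a unit on $U$, so it acts trivially on
$$L_U^{\chi}\otimes\hat f^*(\det R\hat f_*L_U)^{-1}.$$
These line bundles therefore glue, and the result induces $\chi$ times the given section. Thus $s$ is induced by a real linear combination $\theta$ of Chern forms on $\hat X$.

\emph{Step 2. Gluing.}
After shrinking the sets $U$ we have $\Omega_U-\theta=d\lambda_U$ for real one-forms $\lambda_U$. Write $\sA^k$ for the sheaf of smooth real $k$-forms. Let $\sG\subset\hat f_*\sA^1_{\hat X}$ be the sheaf of forms that can be written, locally on $\hat Z$, as $\hat f^*\gamma+dh$. The form $d(\lambda_U-\lambda_{U'})$ comes from the base and $R^1\hat f_*\R=0$, so $\lambda_U-\lambda_{U'}$ is a section of $\sG$.

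Since the fibres are connected, there is an exact sequence
$$0\to\sA^0_{\hat Z}\to\sA^1_{\hat Z}\oplus\hat f_*\sA^0_{\hat X}\to\sG\to0,$$
whose first map is $u\mapsto(du,-\hat f^*u)$. The first two sheaves are fine, so $H^1(\hat Z,\sG)=0$. Hence there is a real one-form $\lambda$ on $\hat X$ such that every $\lambda_U-\lambda$ is a section of $\sG$.

Then $\hat\omega-\theta-(d\lambda)^{1,1}=(d\lambda_U-d\lambda)^{1,1}$ is locally, and hence globally, the pull-back of a smooth form $\alpha$ on $\hat Z$:
\begin{equation}\label{eqdec}
\hat\omega=\theta+\hat f^*\alpha+(d\lambda)^{1,1}.
\end{equation}
This equation also shows that $\partial\bar\partial\alpha=0$.
\end{proof}

\subsection{A Stokes formula}
Let $B$ be a compact complex manifold with a Hermitian metric $\omega_B$, and let $T$ be a closed positive current of bidimension $(1,1)$ on $B$. Let $B''\subset B'$ be closed analytic subsets such that $V:=B'\setminus B''$ is smooth.

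The current $T_V:=\mathbf 1_VT=\mathbf 1_{B'}T-\mathbf 1_{B''}T$ is closed by the Skoda--El Mir theorem. By the support theorem it defines a closed positive current on the manifold $V$; see \cite[III.2]{Dem12} for both results. For a real one-form $\zeta$ on $V$ we set
$$\|\zeta\|^2:=\int_V i\,\zeta^{1,0}\wedge\zeta^{0,1}\wedge T_V\in[0,\infty].$$
The next lemma adapts the cut-off argument familiar from complete manifolds.

\begin{lemma}\label{lemstokes}
\begin{enumerate}
\item Let $\delta$ be a smooth real $(1,1)$-form on $B$, and let $\zeta$ be a smooth real one-form on $V$ with $\|\zeta\|<\infty$. If $\beta:=\delta|_V+(d\zeta)^{1,1}$ is semipositive, then
$$\int_V\beta\wedge T_V=\int_V\delta\wedge T_V.$$
\item Let $\phi$ be a bounded smooth function on $V$ with $dd^c\phi\geq-C\omega_B$ for some constant $C$. Then $\|d^c\phi\|<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct functions $\chi_k$ with compact support in $V$ that increase to $1$ and satisfy $\|d\chi_k\|\to0$.

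By patching local equations of $B''$ we obtain a function $u\le 0$ that is smooth outside $B''$, tends to $-\infty$ along $B''$, and satisfies $dd^cu\geq-C_1\omega_B$. Let $h$ be a smooth convex function on $(-\infty,0]$ that is constant near $-\infty$ and has $h''=1$ on $[-2,-1]$. The function $k\,h(u/k)$ is smooth on $B$, so
$$0=\int_B\Bigl(h'(u/k)\,dd^cu+\frac1k\,h''(u/k)\,du\wedge d^cu\Bigr)\wedge T.$$
Since $h'$ is non-negative and bounded, the mass of $du\wedge d^cu\wedge T$ on $\{-2k\le u\le-k\}$ is $O(k)$. Set $\chi_k:=\chi(u/k)$, where $\chi$ is smooth and non-decreasing, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,0]$. Then $\|d\chi_k\|^2=O(1/k)$.

(1) By Stokes' formula
$$\int_V\chi_k\,(\beta-\delta)\wedge T_V=-\int_Vd\chi_k\wedge\zeta\wedge T_V.$$
The right-hand side tends to zero by the Cauchy--Schwarz inequality. We conclude by monotone convergence for $\beta$ and dominated convergence for $\delta$.

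(2) We may assume that $0\le\phi\le1$. Then $2\,d\phi\wedge d^c\phi\le dd^c(\phi^2)+2C\omega_B$. Multiply by $\chi_k^2T_V$ and integrate by parts. For $I_k:=\int\chi_k^2\,d\phi\wedge d^c\phi\wedge T_V$ this gives
$$I_k\le C_2\,\|d\chi_k\|\,I_k^{1/2}+C_2,$$
with $C_2$ independent of $k$. So the $I_k$ are bounded.
\end{proof}

\subsection{Fibre integrals}
Fix a Hermitian metric $\omega_{\hat Z}$ on $\hat Z$. We call a Hermitian line bundle $L$ on $\hat X$ \emph{admissible} if it is $\hat f$-very ample and its Chern form satisfies $\theta_L+C\hat f^*\omega_{\hat Z}>0$ for some $C$. Every line bundle is a difference of two bundles with admissible metrics. After changing $\lambda$, we may thus assume that the form $\theta$ in \eqref{eqdec} is a real combination of Chern forms of admissible bundles. Tensor products of admissible bundles are admissible, so by polarisation
\begin{equation}\label{eqpolar}
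\theta^{d+1}=\sum_Lc_L\,\theta_L^{d+1}
\end{equation}
for finitely many admissible $L$ and real numbers $c_L$.

These forms live on $\hat X$, which need not be flat over $\hat Z$, so we flatten once more. Let $B\to\hat Z$ be a projective modification, with $B$ smooth, such that the main component $\sX$ of $\hat X\times_{\hat Z}B$ is flat over $B$. Its fibres define a continuous family of $d$-cycles $\sX_b$ on $\hat X$. We use the same letters for forms on $\hat Z$ and their pull-backs to $B$.

By Noetherian induction there is a finite stratification of $B$ into smooth strata $V$, each a difference of closed analytic sets, with the following property. There are a proper submersion $p:Y\to V$ and a morphism $j:Y\to\hat X$ over $\hat Z$ such that $j_*[Y_b]=\sX_b$ for all $b\in V$, and $j$ is generically immersive on every component of $Y_b$. To obtain $Y$, resolve the components of $\sX$ over the closure of $V$, take each as many times as its multiplicity, and shrink $V$. For a smooth form $\eta$ on $\hat X$ we write
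$$\langle\eta\rangle_V:=p_*j^*\eta.$$
This is a smooth form on $V$.

The following lemma is a version of Varouchas' theorem on continuous potentials \cite{Var89} that keeps track of the strata.

\begin{lemma}\label{lempotential}
Let $L$ be admissible. Then there are a smooth closed $(1,1)$-form $\delta_L$ and a continuous function $\phi_L$ on $B$ such that, on every stratum $V$, the function $\phi_L|_V$ is smooth and
$$\langle\theta_L^{d+1}\rangle_V=\delta_L|_V+dd^c(\phi_L|_V).$$
\end{lemma}

\begin{proof}
Locally over $\hat Z$, embed $\hat X$ into a relative projective space by $L$, and write $\theta_L=\omega_{FS}+dd^cu$. Locally on $B$, choose a Chow form $P_b$ of $\sX_b$ that depends holomorphically on $b$. Let $m(b)$ be the average of $\log|P_b|$ over all $(d+1)$-tuples of linear forms of norm one. This is a continuous function of $b$. The formulas of Poincar\'e--Lelong and Crofton give $dd^c(m|_V)=\langle\omega_{FS}^{d+1}\rangle_V$. Therefore
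$$\psi(b):=m(b)+\int_{\sX_b}u\sum_{k=0}^d\omega_{FS}^k\wedge\theta_L^{d-k}$$
is continuous and satisfies $dd^c(\psi|_V)=\langle\theta_L^{d+1}\rangle_V$ on every stratum. In particular $\psi|_V$ is smooth.

The difference of two such local functions is continuous, and it is pluriharmonic on the open stratum. Hence it is pluriharmonic. Let $\phi_L$ be obtained by patching the functions $\psi$ with a partition of unity. Then $\psi-\phi_L$ is smooth, and we set $\delta_L:=dd^c(\psi-\phi_L)$.
\end{proof}

Now let $T$ be a closed positive current of bidimension $(1,1)$ on $B$. We use the seminorms of the previous subsection.

\begin{lemma}\label{lemfinite}
On every stratum $V$ the following hold.
\begin{enumerate}
\item $\|d^c\phi_L\|<\infty$ for every admissible $L$.
\item $\|\langle\eta\rangle_V\|<\infty$ for every smooth real $(2d+1)$-form $\eta$ on $\hat X$.
\end{enumerate}
\end{lemma}

\begin{proof}
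Consider the Hermitian metric $\kappa:=\theta_L+C\hat f^*\omega_{\hat Z}$ on $\hat X$. The degree $\ell:=\int_{\sX_b}\theta_L^d$ does not depend on $b$, and
\begin{equation}\label{eqkappa}
0\le\langle\kappa^{d+1}\rangle_V=\bigl(\delta_L+(d+1)C\ell\,\omega_{\hat Z}\bigr)|_V+dd^c(\phi_L|_V).
\end{equation}
So (1) follows from Lemma \ref{lemstokes}(2). Applying Lemma \ref{lemstokes}(1) to \eqref{eqkappa}, we get
\begin{equation}\label{eqmass}
\int_V\langle\kappa^{d+1}\rangle_V\wedge T_V<\infty.
\end{equation}

For (2), let $w$ be a real tangent vector to $V$ at $b$, and lift it to a vector field $\tilde w$ along $Y_b$. Where $j|_{Y_b}$ is an immersion, let $w^\perp$ be the component of $j_*\tilde w$ that is $\kappa$-orthogonal to $j_*TY_b$. Let $dv$ be the induced volume form on $Y_b$; its total mass is $\ell/d!$. A $(2d+1)$-form vanishes on a space of real dimension $2d$, so only $w^\perp$ contributes to $\langle\eta\rangle_V(w)$. Since $\hat X$ is compact we obtain
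$$|\langle\eta\rangle_V(w)|\le C'\int_{Y_b}|w^\perp|\,dv,$$
with $C'$ independent of $b$ and $w$. On the other hand
$$\langle\kappa^{d+1}\rangle_V(w,Jw)=(d+1)!\int_{Y_b}|w^\perp|^2\,dv.$$
By the Cauchy--Schwarz inequality, $\xi:=\langle\eta\rangle_V$ therefore satisfies
$$i\,\xi^{1,0}\wedge\xi^{0,1}\le C''\langle\kappa^{d+1}\rangle_V.$$
Now (2) follows from \eqref{eqmass}.
\end{proof}

\begin{proposition}\label{propB}
Under Assumption \ref{assf}, the manifold $B$ is pluriclosed.
\end{proposition}

\begin{proof}
Let $\varrho:B\to Z$ be the composite modification. Choose a Hermitian metric $\omega_Z$ on $Z$ such that $f^*\omega_Z\le\omega$. With the notation of \eqref{eqdec}, set
$$\Omega:=\theta+d\lambda,\qquad\Phi:=\Omega+\hat f^*\alpha,\qquad\beta_V:=\langle\Phi^{d+1}\rangle_V^{1,1}.$$

\emph{Step 1. Positivity of $\beta_V$.}
By \eqref{eqdec} we have $\Phi=\hat\omega+\sigma+\bar\sigma$ for a $(2,0)$-form $\sigma$. The component of $\Phi^{d+1}$ of bidegree $(d+1,d+1)$ is
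\begin{equation}\label{eqexpand}
\sum_{k}\frac{(d+1)!}{(d+1-2k)!\,k!\,k!}\ \hat\omega^{d+1-2k}\wedge\sigma^k\wedge\bar\sigma^k.
\end{equation}
Every summand is non-negative on complex $(d+1)$-planes. Hence
\begin{equation}\label{eqlower}
\beta_V\ \geq\ \langle\hat\omega^{d+1}\rangle_V\ \geq\ \langle\hat\omega^d\rangle_V\cdot\varrho^*\omega_Z|_V.
\end{equation}
The function $\langle\hat\omega^d\rangle_V$ is everywhere positive. Indeed, the cycle $\pi_*\sX_b$ is non-zero, because its degree with respect to an $f$-ample line bundle does not depend on $b$.

\emph{Step 2. A smooth representative.}
The number $v:=\int_{\sX_b}\Omega^d=\int_{\sX_b}\theta^d$ does not depend on $b$. Moreover
$$\Omega^{d+1}=\theta^{d+1}+d\eta,\qquad\eta:=\lambda\wedge\sum_{k=0}^d\Omega^k\wedge\theta^{d-k}.$$
For reasons of degree, the terms of $\Phi^{d+1}$ that contain $\hat f^*\alpha$ at least twice have fibre integral zero. By \eqref{eqpolar} and Lemma \ref{lempotential} we obtain
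$$\beta_V=\delta|_V+(d\zeta_V)^{1,1},$$
where
$$\delta:=(d+1)v\,\alpha+\sum_Lc_L\delta_L,\qquad\zeta_V:=\langle\eta\rangle_V+\sum_Lc_L\,d^c(\phi_L|_V).$$
The form $\delta$ is smooth and $\partial\bar\partial$-closed on all of $B$, and it does not depend on $V$.

\emph{Step 3. Duality.}
Let $T$ be a $dd^c$-exact positive current of bidimension $(1,1)$ on $B$. By Lemma \ref{lemfinite} we have $\|\zeta_V\|<\infty$ on every stratum. So Lemma \ref{lemstokes}(1) gives
$$0=\int_B\delta\wedge T=\sum_V\int_V\beta_V\wedge T_V.$$
By \eqref{eqlower} this forces $\varrho^*\omega_Z\wedge T=0$.

Since $\varrho$ is projective, there is a closed $(1,1)$-form $\vartheta$ such that $\varrho^*\omega_Z+\vartheta$ is a Hermitian metric on $B$. Since $T$ is exact, $\int_B\vartheta\wedge T=0$. Thus $T$ has mass zero, and we conclude by Proposition \ref{propdual}.
\end{proof}

\subsection{Proof of Theorem \ref{thmdescent}}\label{subsecproof}

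\begin{proof}
(1) By Remark \ref{remrc} there is a projective modification $\tilde X\to X$ such that $\tilde X$ is smooth and projective over $Z$. It is pluriclosed by Remark \ref{remup}.

Apply Proposition \ref{propaeppli} to $\tilde X\to Z$ and to the pull-back of a pluriclosed metric $\omega$ on $X$. Using \eqref{eqblowup} and pushing forward to $X$, we find that $[\omega]\in\NS(X)+f^*H_A(Z)$. Thus
$$\omega=\theta+f^*\alpha+(d\lambda)^{1,1}$$
on $X$, where $\theta$ is a real combination of Chern forms. Adding a small combination of these Chern forms to $\omega$ preserves positivity, so we may make the coefficients rational. After rescaling, $\theta$ is a Chern form of a line bundle $L$.

Let $N$ be a subvariety of dimension $k>0$ of a fibre of $f$. The form $f^*\alpha$ vanishes on $N$. Expanding as in \eqref{eqexpand}, we obtain
$$L^k\cdot N=\int_N(\theta+d\lambda)^k\geq\int_N\omega^k>0.$$
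The fibres of $f$ are images of projective varieties, so they are Moishezon. By the Nakai--Moishezon criterion $L$ is ample on every fibre. Hence $L$ is $f$-ample.

(2) By (1), Assumption \ref{assf} holds for $f$, so Proposition \ref{propB} applies. If $f$ is equidimensional, then it is flat, and we can take $\hat X=X$ and $B=\hat Z=Z$.
\end{proof}

\subsection{MMP for uniruled pluriclosed manifolds}

We use the relative MMP in the following form \cite[Thm.~1.4]{DHP24}; see also \cite{Fuj22}. Let $Y\to B$ be a projective fibration of compact manifolds such that $K_Y$ is not pseudoeffective over $B$. Then the $K_Y$-MMP over $B$ with scaling of a relatively ample line bundle exists, and it ends with a Mori fibre space whose total space and base are projective over $B$.

\begin{proof}[Proof of Theorem \ref{thmMFS}]
Let $q:X\dashrightarrow Z$ be the rational quotient from Theorem \ref{thmquotient}. Since $X$ is uniruled, $\dim Z<\dim X$. Choose a projective modification $X_1\to X$, with $X_1$ smooth, on which $q$ is a projective morphism. The manifold $X_1$ is pluriclosed by Remark \ref{remup}. So Theorem \ref{thmdescent} gives a projective modification $B\to Z$ with $B$ a pluriclosed manifold.

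Let $\tilde X$ be a projective resolution of the main component of $X_1\times_ZB$. It is projective over both $X$ and $B$. The general fibre of $\tilde X\to B$ is rationally connected, so $K_{\tilde X}$ is not pseudoeffective over $B$. The MMP over $B$ therefore ends with a Mori fibre space $X'\to S$. Both spaces are projective over $B$, hence pluriclosed by Remark \ref{remup}.
\end{proof}

\begin{remark}
Suppose that $q$ is a morphism onto a manifold $Z$. Then it is projective by Theorem \ref{thmdescent}(1), so the MMP over $Z$ starts on $X$ itself and ends with a Mori fibre space. All spaces that occur are pluriclosed as soon as $Z$ is, for instance if $q$ is equidimensional.
\end{remark}

\begin{proof}[Proof of Corollary \ref{corthree}]
Uniruledness is a bimeromorphic invariant, so one implication is Theorem \ref{thmMFS}. Conversely, let $X'\to S$ be a three-dimensional Mori fibre space and let $\tilde S\to S$ be a resolution. Since $\dim\tilde S\le2$, the manifold $\tilde S$ is pluriclosed \cite{Gau77}. A projective resolution of the main component of $X'\times_S\tilde S$ is then pluriclosed by Remark \ref{remup}.
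\end{proof}

We close with two examples on the role of the hypotheses.

\begin{example}\label{extwistor}
The twistor space $X$ of a flat four-torus is a compact complex threefold with $\pi_1(X)=\Z^4$. It contains rational curves with normal bundle $\sO(1)^{\oplus2}$. Suppose that $X$ were bimeromorphic to a Mori fibre space. By Corollary \ref{corthree} it would have a pluriclosed model, and the rational quotient of this model would be a point. The model would then be projective and rationally connected, hence simply connected. This contradicts the bimeromorphic invariance of the fundamental group.
\end{example}

\begin{example}\label{exiwasawa}
Theorem \ref{thmdescent}(2) fails for elliptic fibres. We use a nilmanifold of the kind studied in \cite{EFV12}.

Let $A=\mathbb C^2/\Z[i]^2$. The Iwasawa threefold $Z\to A$ is a principal elliptic bundle with a connection $(1,0)$-form $\gamma_1$ such that $d\gamma_1=dz_1\wedge dz_2$. Take an ample line bundle on $A$, remove the zero section and divide by a homothety. This gives a second elliptic bundle $P\to A$, with a connection $(1,0)$-form $\gamma_2$ such that $d\gamma_2=\kappa$ is a constant K\"ahler form. One computes
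$$i\partial\bar\partial(i\gamma_1\wedge\bar\gamma_1)=dz_1\wedge dz_2\wedge d\bar z_1\wedge d\bar z_2,\qquad i\partial\bar\partial(i\gamma_2\wedge\bar\gamma_2)=-\kappa^2.$$
So for a suitable $t>0$ the form $\kappa+i\gamma_1\wedge\bar\gamma_1+t\,i\gamma_2\wedge\bar\gamma_2$ is a pluriclosed metric on $Z\times_AP$, which is an elliptic bundle over $Z$.

The first formula also gives a non-zero $dd^c$-exact positive current of bidimension $(1,1)$ on every smooth modification of $Z$. By Proposition \ref{propdual} and Remark \ref{remup}, no manifold bimeromorphic to $Z$ is pluriclosed.
\end{example}

\begin{thebibliography}{KMM92}

\bibitem[Bar75]{Bar75} D.~Barlet, \emph{Espace analytique r\'eduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie}, Lecture Notes in Math. 482, Springer, 1975, 1--158.

\bibitem[BS83]{BS83} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983), 1235--1253.

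\bibitem[Cam81]{Cam81} F.~Campana, \emph{Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact}, Invent. Math. 63 (1981), 187--223.

\bibitem[Chi14]{Chi14} I.~Chiose, \emph{Obstructions to the existence of K\"ahler structures on compact complex manifolds}, Proc. Amer. Math. Soc. 142 (2014), 3561--3568.

\bibitem[CH24]{CH24} B.~Claudon and A.~H\"oring, \emph{Projectivity criteria for K\"ahler morphisms}, preprint, 2024.

\bibitem[DHP24]{DHP24} O.~Das, C.~Hacon and M.~P\u aun, \emph{On the $4$-dimensional minimal model program for K\"ahler varieties}, Adv. Math. 443 (2024); arXiv:2205.12205.

\bibitem[Dem12]{Dem12} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[EFV12]{EFV12} N.~Enrietti, A.~Fino and L.~Vezzoni, \emph{Tamed symplectic forms and strong K\"ahler with torsion metrics}, J. Symplectic Geom. 10 (2012), 203--223.

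\bibitem[FT09]{FT09} A.~Fino and A.~Tomassini, \emph{Blow-ups and resolutions of strong K\"ahler with torsion metrics}, Adv. Math. 221 (2009), 914--935.

\bibitem[Fuj22]{Fuj22} O.~Fujino, \emph{Minimal model program for projective morphisms between complex analytic spaces}, arXiv:2201.11315.

\bibitem[Gau77]{Gau77} P.~Gauduchon, \emph{Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris S\'er. A 285 (1977), 387--390.

\bibitem[GHS03]{GHS03} T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem[HW26]{HW26} C.~Hacon and P.~Wang, \emph{Termination of the K\"ahler MMP with scaling}, arXiv:2611.29683.

\bibitem[HX26]{HX26} C.~Hacon and L.~Xie, \emph{On the K\"ahler MMP and the transcendental base-point-free theorem}, arXiv:2607.24986.

\bibitem[Hir75]{Hir75} H.~Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. 97 (1975), 503--547.

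\bibitem[HP15]{HP15} A.~H\"oring and T.~Peternell, \emph{Mori fibre spaces for K\"ahler threefolds}, J. Math. Sci. Univ. Tokyo 22 (2015), 219--246.

\bibitem[HP16]{HP16} A.~H\"oring and T.~Peternell, \emph{Minimal models for K\"ahler threefolds}, Invent. Math. 203 (2016), 217--264.

\bibitem[Iva04]{Iva04} S.~Ivashkovich, \emph{Extension properties of meromorphic mappings with values in non-K\"ahler complex manifolds}, Ann. of Math. 160 (2004), 795--837.

\bibitem[Kol86]{Kol86} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. 123 (1986), 11--42.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KMM92]{KMM92} J.~Koll\'ar, Y.~Miyaoka and S.~Mori, \emph{Rationally connected varieties}, J. Algebraic Geom. 1 (1992), 429--448.

\bibitem[Ou25]{Ou25} W.~Ou, \emph{A characterization of uniruled compact K\"ahler manifolds}, arXiv:2501.18088.

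\bibitem[Ste21]{Ste21} J.~Stelzig, \emph{The double complex of a blow-up}, Int. Math. Res. Not. IMRN (2021), 10731--10744.

\bibitem[Tak95]{Tak95} K.~Takegoshi, \emph{Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper K\"ahler morphisms}, Math. Ann. 303 (1995), 389--416.

\bibitem[Var89]{Var89} J.~Varouchas, \emph{K\"ahler spaces and proper open morphisms}, Math. Ann. 283 (1989), 13--52.

\bibitem[Ver14]{Ver14} M.~Verbitsky, \emph{Rational curves and special metrics on twistor spaces}, Geom. Topol. 18 (2014), 897--909.

\end{thebibliography}

\end{document}
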